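# THE COST OF PERFECT SIMULATION FOR POSITIVE RECURRENT MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Connor and Kendall [*Ann. Appl. Probab.* **17** (2007) 781–808] showed that perfect simulation is possible in principle for certain subgeometrically ergodic chains. We determine what it costs. Every positive Harris recurrent chain satisfies a drift condition of unbounded rate. We turn any such condition into a perfect sampler whose run-time tail is of the order of the convergence rate that the condition guarantees, and we show that this is optimal. We also find the optimal cost when the chain can only be simulated forward. For polynomial drift of exponent $\alpha$, the two optimal tails are $t^{-\alpha/(1-\alpha)}$ and $t^{-\alpha}$.

**1. Introduction.** Coupling from the past (*CFTP*), due to Propp and Wilson [19], converts an ergodic Markov chain into an exact draw from its equilibrium. Foss and Tweedie [9] identified classic *CFTP* with uniform ergodicity. Kendall [15] obtained dominated *CFTP* (*domCFTP*) for geometrically ergodic chains, and Connor and Kendall [6] extended this to the subgeometric chains that they called *tame*.

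These are existence theorems, and [6] names two things that they omit. They do not bound the run time. They also assume that many-step transitions can be coupled to a dominating process, which may be harder than the original sampling problem. So how long must perfect simulation take, and how much must be known about the chain to achieve that time?

We answer both questions in terms of a drift condition $PV\le V-\phi(V)+b\mathbf 1_C$ with $\phi$ concave. Put $H(v)=\int_0^v du/\phi(u)$ and $r=\phi\circ H^{-1}$. For aperiodic chains, this condition gives convergence to equilibrium at rate $1/r(n)$ [7]. As in [6], we assume that regenerations can be recognized. The optimal run time $T$ then depends on what can be done with a *single* transition.

| A transition can be | Optimal order | Tail when $\phi(v)\asymp v^\alpha$ |
|---|---|---|
| coupled to a Pareto variable, or reweighted | $\mathbb P[T>t]\asymp 1/r(t)$ | $t^{-\alpha/(1-\alpha)}$ |
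| simulated only | $\mathbb E[T\wedge t]\asymp H(t)$ | $t^{-\alpha}$ |

In the first row, the chance that perfect simulation is unfinished at time $t$ has the same order as the error bound for ordinary simulation stopped at time $t$. The Pareto coupling is that of [6, 15], without subsampling. Our result for it requires $\phi$ to grow no faster than some power less than one, and every positive recurrent chain satisfies a drift condition of this kind. Reweighting covers faster drift too, up to a constant factor in $t$. When $V$ can grow by at most a bounded factor in one step, forward simulation already attains the first row.

Our algorithms are not *CFTP*. They use the representation of equilibrium by excursions between regenerations, which was applied to perfect simulation by Asmussen, Glynn and Thorisson [1] and Hobert and Robert [11]. It is shown in [1] that no sampler works for all positive recurrent chains, but that a known bound on excursion lengths can be combined with the Bernoulli factory of Keane and O'Brien [14]. Blanchet and Meng [3] and Flegal and Herbei [8] derive such a bound from geometric drift. Their samplers have infinite mean run time, and we shall see that this is unavoidable. Lee, Doucet and Łatuszyński [16] obtain a finite mean for uniformly ergodic chains. Connor and Fort [5] enlarge the known class of tame chains and bound return times of the dominating process of [6].

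Section 2 treats reweighting. Section 3 contains the main algorithm (Theorem 10), the algorithm that uses simulation only (Theorem 9), and the matching lower bounds (Theorems 13 and 14). Section 4 gives examples. It also shows that every chain with polynomial drift is tame, which disproves Conjecture 23 of [6].

1.1. *Definitions and notation.* Let $X$ be a positive Harris recurrent chain on a Polish space $\mathcal X$, with kernel $P$ and equilibrium $\pi$. We write $|\zeta|$ for the mass of a measure and $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

We work with a *splitting*
$$P(x,\cdot)=Q(x,\cdot)+s(x)\nu(\cdot),$$
where $Q$ is a sub-Markov kernel and $\nu$ is a probability measure. For a small set $C$ of order one, we may take $s=\varepsilon\mathbf 1_C$. The *killed chain* starts from $\nu$, moves according to $Q$, and goes to a cemetery $\dagger$ when it would regenerate. Write $\bar Q$ for its kernel and $\tau$ for the time at which it reaches $\dagger$. Put
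$$\mu=\sum_{n\ge0}\nu Q^n,\qquad\text{so that }|\mu|=\mathbb E\tau\ge1.$$
Iterating $\pi=\pi Q+\pi(s)\nu$ gives
$$\pi=\pi Q^n+\pi(s)\sum_{k<n}\nu Q^k. \tag{1}$$
Hence $\pi=\mu/|\mu|$ if the killed chain dies almost surely from every state. To sample from $\pi$, it is therefore enough to have an *attempt*: a procedure that returns a point with law proportional to $\mu$, and otherwise fails. We repeat attempts until one succeeds.

DEFINITION 1. A *drift rate* is a continuously differentiable, concave, nondecreasing function $\phi:[0,\infty)\to(0,\infty)$ with $\phi'\le1/2$. It has *index* $\alpha\in(0,1)$ if $\phi(\lambda v)\ge\lambda^\alpha\phi(v)$ for all $v\ge0$ and $\lambda\in(0,1]$.

For a drift rate, set
$$H(v)=\int_0^v\frac{du}{\phi(u)},\qquad h=H^{-1},\qquad r=h'=\phi\circ h,\qquad \psi_k(v)=h(H(v)+k).$$
Then $h$ is convex, $h(0)=0$, and $(\log r)'=\phi'\circ h$ is nonincreasing and at most $1/2$. Since $\psi_k'(v)=r(H(v)+k)/r(H(v))$, each $\psi_k$ is increasing and concave. If $\phi$ has index $\alpha$, then for $\lambda\le1$,
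$$H(\lambda v)\le\lambda^{1-\alpha}H(v),\qquad r(\lambda t)\ge\lambda^{\alpha/(1-\alpha)}r(t). \tag{2}$$
The first inequality is a change of variable. It gives $h(\lambda t)\ge\lambda^{1/(1-\alpha)}h(t)$, and hence the second.

1.2. *Drift conditions.* It is convenient to state the drift for the killed chain.

CONDITION KD$(\phi,M)$. There is a function $V:\mathcal X\to(0,\infty)$ such that
$$QV\le V-\phi(V),\qquad \nu(V)\le M.$$

We put $V(\dagger)=0$. Note that $V\ge\phi(0)$ on $\mathcal X$. The usual drift conditions reduce to this one, whatever the order of the small set.

LEMMA 2. *Suppose that $V_0\ge1$ and $PV_0\le V_0-\phi_0(V_0)+b\mathbf 1_C$, where $\phi_0$ is positive, concave, nondecreasing and continuously differentiable on $[1,\infty)$. Suppose also that $V_0\le d$ and $P^m(x,\cdot)\ge\varepsilon\nu$ on $C$. Then there are explicit constants $\theta,c,A,M$ such that $(1-\theta)P+\theta P^m$ satisfies Condition* KD$(\phi,M)$*, with $V=V_0+A$ and $\phi(v)=c\phi_0(1+v)$.*

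PROOF. Choose $\theta\in(0,1]$ with $\theta(m-1)b\le\phi_0(1)/2$. Take $s=\theta\varepsilon\mathbf 1_C$ and $A=b/(\theta\varepsilon)$. Since $P^mV_0\le PV_0+(m-1)b$,
$$QV\le V-\tfrac12\phi_0(V_0)+(b-\theta\varepsilon A)\mathbf 1_C=V-\tfrac12\phi_0(V_0).$$
By concavity, $\phi_0(1+V)\le\phi_0(V_0)+(1+A)\phi_0'(1)$, which is at most a constant times $\phi_0(V_0)$. Any sufficiently small $c$ therefore works. Finally, $\nu(V)\le A+(d+mb)/\varepsilon$. □

The new kernel has equilibrium $\pi$, and one of its steps costs at most $m$ steps of $X$. We rename it $P$. After a change of this kind, no positive recurrent chain is excluded.

PROPOSITION 3. *For some $m$, the kernel $(P+P^m)/2$ satisfies Condition* KD *on an absorbing set of full $\pi$-measure, with an unbounded drift rate of index $1/2$.*

PROOF. There is a small set $C$, of order $m$ say, with $\pi(C)>0$ ([17], Theorem 5.2.2). It gives a splitting of $(P+P^m)/2$ with $\pi(s)>0$, and (1) shows that $|\mu|<\infty$. Then $\mu$ is invariant, so $\pi=\mu/|\mu|$ by irreducibility. Put $G=\sum_nQ^n$ and $w=G1$. We have $\nu(w)<\infty$, and we work on $\{w<\infty\}$.

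Let $f$ be continuous, concave and nondecreasing, with $1\le f\le B$. Monotone iteration from $0$ gives a solution $V_f$ of $V=Gf(V)$, and $V_f$ increases with $f$. Every solution lies between $w$ and $Bw$. The solution is unique. Indeed, if $V,V'$ are solutions and $\lambda=\inf V/V'<1$, then $f(V)\ge\lambda f(V')+1-\lambda$. Hence
$$V\ge\lambda V'+(1-\lambda)w\ge(\lambda+(1-\lambda)/B)V',$$
which is a contradiction.

Put $f_0=1$ and $f_{k+1}(v)=f_k(v)+\delta_kv/(1+\delta_kv)$. As $\delta_k\downarrow0$, dominated convergence and uniqueness give $V_{f_{k+1}}\downarrow V_{f_k}$. We can thus choose $0<\delta_k\le2^{-k-3}$ with $\nu(V_{f_{k+1}})\le\nu(V_{f_k})+2^{-k}$.

The increasing limits $f$ and $V$ satisfy $V=Gf(V)$ and $\nu(V)<\infty$. So $QV=V-f(V)$ on $\{V<\infty\}$, a set that carries $\nu$ and is closed under $Q$. The function $f$ is concave and unbounded, with $f\ge1$ and $f'\le1/4$. Take $\phi=\sqrt f$. □

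We use the drift through the following supermartingale, which comes from Douc, Fort, Moulines and Soulier [7].

LEMMA 4. *Suppose that Condition* KD$(\phi,M)$ *holds, and put $W=H(V)$. Then $QW\le W-1$ and $\bar Q\psi_{k+1}(V)\le\psi_k(V)$ on $\mathcal X$. Moreover, $\mathbb E\tau\le\nu(W)\le H(M)$ and*
$$\sum_{k\ge n}|\nu Q^k|\le\nu Q^nW\le\frac M{r(n)}. \tag{3}$$

PROOF. Monotonicity of $\phi$ gives $H(V-\phi(V))\le H(V)-1$. The first two inequalities and $\nu(W)\le H(M)$ follow from Jensen's inequality. Summing $QW\le W-1$ gives $\sum_kQ^k1\le W$. Convexity of $h$ gives $\psi_n(V)\ge r(n)W$, while $\nu Q^n\psi_n(V)\le\nu(V)\le M$. □

1.3. *Algorithms and their cost.* A lower bound needs a precise account of what an algorithm may do.

DEFINITION 5. An *algorithm* obtains states through *calls*. A call either starts a path at a possible value of $\nu$, or moves a previously returned state along a possible transition. The algorithm may inspect and reuse returned states, evaluate $V$, and use its own randomness. It must halt almost surely and output a returned state, with law $\pi$. Its *run time* $T$ is the number of calls.

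The algorithm of [6] ends by running the chain forward from a regeneration. It fits this description if a $k$-step transition is charged as $k$ calls. We consider three kinds of call.

- A *plain call* draws from $\nu$ or from $\bar Q(x,\cdot)$.
- A *dominated call* takes a parameter $u\in(0,1]$ and draws from $\nu_u$ or $\bar Q_u(x,\cdot)$. These laws average over $u$ to $\nu$ and $\bar Q(x,\cdot)$. For a known constant $K\ge1$, they are concentrated on $\{V\le KM/u\}$ and $\{V\le KV(x)/u\}$, respectively.
- A *reweighted call* draws from $W(y)\nu(dy)/\nu(W)$, or from the sub-probability law $Q(x,dy)W(y)/(W(x)-1)$. In the second case it fails with the remaining probability.

Dominated calls always exist with $K=1$: set the new value of $V$ to its upper $u$-quantile, and apply Markov's inequality. This is the Pareto coupling of [6, 15], for a single step. A uniformly chosen $u$ gives a plain call. If $V$ never grows by a factor exceeding $K$, and $V\le KM$ under $\nu$, then plain calls are already dominated calls.

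The notation $\lesssim$ hides constants that depend only on $\phi$, $M$, $K$, the index of $\phi$, and the order $q$ of any moment involved.

**2. Perfect simulation by reweighting.** We first record that repeating attempts does not spoil a tail bound. The proof is a standard truncation argument.

LEMMA 6. *Let $\phi$ be unbounded. Suppose that an attempt succeeds with probability at least $a>0$, and that its cost $L$ satisfies $\mathbb P[L>t]\le A/r(t)$ for all $t\ge0$. Then $\mathbb P[T>t]\le A'/r(\theta t)$, where $A'$ and $\theta>0$ depend only on $a$, $A$ and $\phi$.*

PROOF. The function $R=\log(r/r(0))$ is concave with $R(0)=0$, and $\mathbb P[R(L)>v]\le Ae^{-v}/r(0)$. Choose $\theta\in(0,1)$ with $\mathbb Ee^{\theta R(L)}\le1+a/2$.

Put $y=\theta t$ and $\lambda=R(y)/t$. Concavity gives $\lambda(L\wedge y)\le\theta R(L)$. Thus $\mathbb E[e^{\lambda(L\wedge y)};\text{failure}]\le1-a/2$. If $T'$ is the sum of the costs truncated at $y$, then $\mathbb Ee^{\lambda T'}\le1+2/a$. Therefore
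$$\mathbb P[T>t]\le a^{-1}\mathbb P[L>y]+(1+2/a)e^{-R(y)}.\qquad\square$$

THEOREM 7. *Suppose that Condition* KD$(\phi,M)$ *holds with $\phi$ unbounded. There is an algorithm using reweighted calls for which $\mathbb ET\le2\pi(W)$ and $\mathbb P[T>t]\lesssim1/r(\theta t)$, where $\theta>0$ depends only on $\phi$ and $M$.*

PROOF. An attempt runs the Doob transform of the killed chain by $W$. (For exact sampling by a change of measure in a random walk, see [2].) Start a path with a reweighted call. At the current state $x$, output $x$ with probability $1/W(x)$. Otherwise make a reweighted call from $x$, and abandon the attempt if it fails.

The weights telescope, so the state after $n$ moves has sub-probability law $W(x)\nu Q^n(dx)/\nu(W)$. By (3) its mass is at most $M/r(n)$, because $W\ge1$. In particular, the attempt ends. The output has law $\mu/\nu(W)$, of mass at least $1/H(M)$. An attempt makes at most one more call than it visits states, so Lemma 6 gives the tail bound.

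An attempt visits $\mu(W)/\nu(W)$ states on average, and the mean number of attempts is $\nu(W)/|\mu|$. By Wald's identity, the mean total number of states visited is $\pi(W)$. □

**3. Perfect simulation from single transitions.** Reweighting is easy if each state has a short list of successors with known probabilities. In general it requires the integral $QW(x)$, which is seldom available. To avoid it, we must answer three questions.

1. How can the probability of an outcome be raised when it is unknown?
2. How can this be done cheaply for long excursions, which are rare?
3. Could a different algorithm do better?

3.1. *Amplification.* We use the following fact about random sums. Suppose that $D$ terms are added, that $\{D\ge k\}$ is determined before the $k$th term is generated, and that each term has conditional $L^q$ norm at most $B$. If $\|D\|_{2q}\le A$ with $A\ge1$, then Minkowski's and Markov's inequalities bound the $L^q$ norm of the sum by
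$$B\sum_{k\ge1}\mathbb P[D\ge k]^{1/q}\le B\sum_{k\ge1}\min\{1,A^2/k^2\}\le3AB. \tag{4}$$

The next lemma is a linear Bernoulli factory that also returns a point. Its random walk is due to Huber [12]. We give a proof because we need all moments.

LEMMA 8. *Suppose that a routine returns a point with sub-probability law $\zeta$, and otherwise fails. Let $B>0$ and $\eta\in(0,1/2]$ be known, with $B|\zeta|\le1-\eta$. Then a point with sub-probability law $B\zeta$ can be produced from $N$ independent runs of the routine, where $\|N\|_q\lesssim(1+B)/\eta^2$ for every $q\ge1$.*

PROOF. Put $\rho=B|\zeta|$. For $1\le\beta\le e^{\eta/2}$, define a *$\beta$-toss* by repeating the following. With probability $1/(1+\beta B)$, stop with tails. Otherwise run the routine, and stop with heads if it succeeds. Heads has probability $\beta\rho/(1+\beta\rho)$. The number of runs is dominated by a geometric variable of mean at most $2B$.

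Start a counter at $i=1$. In phase $k=1,2,\ldots$, use $\beta_k$-tosses with $\beta_k=\exp\{\eta(\frac12-2^{-k})\}$. Decrease $i$ by one on heads and increase it by one on tails. If $i$ reaches $0$, declare success. If $i$ reaches $L_k=\lceil4^k/\eta\rceil$, pass to the next phase with probability
$$(\beta_k/\beta_{k+1})^{L_k}\le\exp(-2^{k-1}),$$
and otherwise declare failure.

Since $\beta_k\rho\le e^{-\eta/2}$, the counter has upward drift at least $\tanh(\eta/4)\ge\eta/5$. By Hoeffding's inequality, phase $k$ lasts more than $n\ge10L_k/\eta$ tosses with conditional probability at most $e^{-\eta^2n/200}$. Summing over phases, the number of tosses has $L^{2q}$ norm $\lesssim\eta^{-2}$. The bound on $N$ follows from (4).

The quantity $(\beta_k\rho)^i$, set to $1$ on success and $0$ on failure, is a bounded martingale. Hence success has probability $\rho$. On success, at least one run has returned a point, and we return the first such point. All decisions depended only on which runs succeeded, so this point has conditional law $\zeta/|\zeta|$. □

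We call this procedure *amplification by $B$ with slack $\eta$*.

3.2. *Sampling by age.* Let $\phi$ be unbounded. For $j\ge0$, let $n_j$ be the least integer $n\ge0$ with $r(n)\ge2^j\phi(0)$. Since $(\log r)'\le1/2$,
$$2^j\phi(0)\le r(n_j)\le2^{j+1}\phi(0). \tag{5}$$
Put
$$I_j=\{n:n_j\le n<n_{j+1}\},\qquad\mu_j=\sum_{n\in I_j}\nu Q^n,\qquad a=\frac{\phi(0)}{4M}.$$
By (3) and (5), the measure $a2^j\mu_j$ has mass at most $1/4$.

Both algorithms below use the same form of attempt: *choose $j\ge0$ with probability $2^{-j-1}$, and then sample from $a2^j\mu_j$*. The attempt fails if $I_j$ is empty. Its output has law $a\mu/2$, so it succeeds with probability at least $a/2$.

THEOREM 9. *Suppose that Condition* KD$(\phi,M)$ *holds with $\phi$ unbounded. There is an algorithm using plain calls, and depending only on $\phi$ and $M$, for which $\mathbb E[T\wedge t]\lesssim H(t)$ for all $t\ge1$.*

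PROOF. Choose $k$ uniformly in $I_j$, run the killed chain, and return its state at time $k$ if it is still alive. This routine has law $\mu_j/|I_j|$ and mean cost at most $1+H(M)$. Amplify it by $a2^j|I_j|$ with slack $1/2$. By Lemma 8 and Wald's identity, the mean cost given $j$ is $\lesssim1+2^j|I_j|$. The cost $L$ of an attempt therefore satisfies
$$\mathbb E[L\wedge t]\lesssim1+\sum_{j:\,n_{j+1}\le H(t)}|I_j|+t\sum_{j:\,n_{j+1}>H(t)}2^{-j}.$$
The first sum is at most $H(t)$. In the second, (5) gives $2^{j+2}\phi(0)\ge r(H(t))=\phi(t)$. So the last term is $\lesssim t/\phi(t)\le H(t)$. Finally, $\mathbb E[T\wedge t]\le(2/a)\mathbb E[L\wedge t]$, by subadditivity and Wald's identity. □

3.3. *The algorithm with dominated calls.* We now come to the main theorem.

THEOREM 10. *Suppose that Condition* KD$(\phi,M)$ *holds, where $\phi$ is unbounded and has index $\alpha<1$. There is an algorithm using dominated calls, and depending on the chain only through these calls and $V,\phi,M,K$, for which*
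$$\mathbb P[T>t]\lesssim1/r(t)\qquad\text{for all }t\ge0.$$

The algorithm of Theorem 9 is slow because it waits for a whole long excursion. A long excursion forces the supermartingale of Lemma 4 to become large. We shall amplify each doubling of this supermartingale separately, in the spirit of multilevel splitting [10]. Two difficulties remain. Each amplification needs some slack, and a single transition can skip many levels.

Fix $j$ with $I_j$ nonempty, and write
$$n'=n_j,\qquad n=n_{j+1},\qquad\Theta=n\,r(n'),\qquad\Lambda_i=2^{-i}\Theta.$$

*Paths.* A *path* is an initial segment $z=(x_0,\ldots,x_k)$ of the killed chain with $k\le n\wedge\tau$, or the empty path $\varnothing$. It is *complete* if $x_k=\dagger$ or $k=n$. An incomplete path is *extended* by appending the result of a call. A function on paths is *harmonic* or *superharmonic* with respect to extension by a plain call. Put
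$$S(z)=\psi_k(V(x_k))\wedge\Theta,\qquad S(\varnothing)=M\wedge\Theta.$$
The function $S$ is positive, and it is superharmonic by Lemma 4.

For complete $z$, define the measure
$$\Gamma_z=r(n')\sum_{n'\le l<k}\delta_{x_l}.$$
Its mass is $r(n')(k-n')^+\le h(k)\wedge\Theta\le S(z)$. Extend $\Gamma$ harmonically to incomplete paths. Then $|\Gamma_z|\le S(z)$ for every $z$, and $\Gamma_\varnothing=r(n')\mu_j$.

*Positions.* The *level* $i(z)$ is $0$ if $z$ is complete or $S(z)=\Theta$. Otherwise it is the integer $i\ge1$ with $\Lambda_i\le S(z)<2\Lambda_i$. A *position* is a pair $(z,i)$ with either $i=i(z)=0$ or $1\le i\le i(z)$. We call $i$ its *label*.

With $a_i=\prod_{1\le l<i}(1+l^{-2})<4$, define
$$\Phi(z,0)=S(z),\qquad\Phi(z,i)=a_i\bigl(S(z)+\Lambda_i/i^2\bigr)\quad(i\ge1).$$
The term $\Lambda_i/i^2$ will supply the slack. Directly from the definitions,
$$\Phi(y,i(y))\le a_iS(y)\ \text{ if }i>i(y),\qquad a_i\Lambda_i/i^2\le\Phi(z,i)\le3a_i\Lambda_i\ \text{ if }i\ge1. \tag{6}$$

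*Trials.* Fix a position $(z,i)$ with $i\ge1$, and call a path $y$ an *exit* if $i(y)<i$. Suppose that $y$ is not an exit, and extend it to $y'$ by a dominated call with parameter $u$. Concavity of $\psi_k$ gives
$$\psi_{k+1}(Kv/u)\le(K/u)\,\psi_1(\psi_k(v))\le(K'/u)\,\psi_k(v)\qquad\text{for }v\ge\phi(0),$$
where $K'=K\psi_1(\phi(0))/\phi(0)$. It follows, also when $y=\varnothing$, that
$$S(y')\le\Lambda_i\,g_i(u),\qquad\text{where }g_i(u)=\min\{2^i,2K'/u\}. \tag{7}$$
The integral $Z_i=\int_0^1g_i(u)\,du$ satisfies $2\le Z_i\le2K'(1+i)$.

A *trial* from $(z,i)$ starts with $y=z$ and repeats the following steps.

1. Draw $u$ with density $g_i/Z_i$, and extend $y$ to $y'$ by a dominated call. If $y'$ is an exit, declare a *hit* with probability $S(y')/(3\Lambda_ig_i(u))$.
2. Independently, extend $y$ to $y''$ by a plain call.
3. Stop if there was a hit or if $y''$ is an exit. Otherwise set $y=y''$.

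A trial with no hit returns nothing. A trial with a hit returns the position $(y',i(y'))$ with weight $3\Lambda_iZ_i/S(y')$. If $y''$ is not an exit, it also returns $(y'',i)$ with weight $1$. For a function $f$ on paths or positions, write $\langle f\rangle$ for its weighted sum over what is returned.

LEMMA 11. *A trial from $(z,i)$ has the following properties.*

(a) *It makes $\lesssim2^{-(1-\alpha)i}n$ calls.*

(b) *If $f\ge0$ is superharmonic, then $\mathbb E\langle f\rangle\le f(z)$, with equality if $f$ is harmonic.*

(c) $\mathbb P[\text{hit}]\le S(z)/(6\Lambda_i)\le1/3$.

PROOF. (a) If $(x_0,\ldots,x_k)$ is not an exit, then $h(k)<2\Lambda_i$. So the steps are repeated at most $H(2\Lambda_i)+2$ times. This is $\lesssim H(2\Lambda_i)$, because $2\Lambda_i>S(z)\ge\phi(0)$. Now $\Theta\le nr(n)\le h(2n)$, so (2) gives $H(2\Lambda_i)\le2^{(1-i)(1-\alpha)}\cdot2n$.

(b) Consider one repetition from $y$. The density of $u$, the probability of a hit and the weight have product one. Thus the expected weighted contribution of $y'$ is the integral of $f$ over the plain extensions of $y$ that are exits. The integral over the other extensions is $\mathbb E[f(y'');\,y''\text{ not an exit}]$. Such a path $y''$ is either returned with weight one or used in the next repetition. The two integrals add up to at most $f(y)$, with equality if $f$ is harmonic. By (a), a finite induction proves the claim.

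(c) On a hit, $\langle S\rangle\ge3\Lambda_iZ_i\ge6\Lambda_i$. Apply (b) to $S$. □

Put $B_i=3i^2(Z_i+1)$ and $\eta_i=1/(5i^2)$. By (6),
$$\langle\Phi\rangle\le3a_i\Lambda_i(Z_i+1)\le B_i\Phi(z,i). \tag{12a}$$
By (6) and Lemma 11,
$$\mathbb E\langle\Phi\rangle\le a_i\bigl(S(z)+\mathbb P[\text{hit}]\,\Lambda_i/i^2\bigr)\le\Phi(z,i)-\frac{2a_i\Lambda_i}{3i^2}\le(1-\eta_i)\Phi(z,i). \tag{12b}$$

Consider the routine that runs a trial and then selects at most one returned position. A position $\omega$ of weight $w$ is selected with probability $w\Phi(\omega)/(B_i\Phi(z,i))$. This is possible by (12a). By (12b), the routine can be amplified by $B_i$ with slack $\eta_i$. We call the amplified routine a *stage*. It either fails or moves to a new position, and its sub-Markov kernel $\mathsf R$ satisfies
$$\mathsf Rf(z,i)=\mathbb E\langle\Phi f\rangle/\Phi(z,i). \tag{12c}$$

ALGORITHM (for a given $j$).

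- Start at the position $\omega_0=(\varnothing,i(\varnothing))$.
- While the label is positive, perform a stage. If a stage fails, abandon the attempt.
- On reaching $(z,0)$, complete $z$ by plain calls to $(x_0,\ldots,x_k)$. Select at most one of the states $x_l$ with $n'\le l<k$, each with probability $r(n')/S(z)$.
- Output the selected state, if any, with probability $a2^j\Phi(\omega_0)/r(n')$.

The probabilities in the third step sum to at most one, since $z$ is complete or $S(z)=\Theta$. The last probability is at most one by (5), since $\Phi(\omega_0)\le4M$.

LEMMA 12. *The output of this algorithm has law $a2^j\mu_j$. Its number of calls has $L^q$ norm $\lesssim n_{j+1}$ for every $q\ge1$.*

PROOF. A stage never increases the label. By (12c), (6) and Lemma 11(c), it keeps the label $i$ with probability at most
$$\frac{3a_i\Lambda_i\,\mathbb P[\text{hit}]}{a_iS(z)}\le\frac12.$$
So the number of stages at each label is dominated by a geometric variable of mean $2$, and the algorithm ends almost surely.

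Fix a measurable set $E$ and put $f(z,i)=\Gamma_z(E)/\Phi(z,i)\le1$. By (12c) and Lemma 11(b), $\mathsf Rf=f$ at positions of positive label. At label $0$, $f$ is the probability that the third step selects a state in $E$. Optional stopping shows that the selected state has law $\Gamma_\varnothing/\Phi(\omega_0)$. The last step turns this into $a2^j\mu_j$.

By Lemma 8, the number of trials in a stage at label $i$ has conditional $L^q$ norm $\lesssim B_i/\eta_i^2\lesssim i^7$. By (4), the total number of trials at that label obeys the same bound. The third step makes at most $n+1$ calls. Lemma 11(a) and Minkowski's inequality therefore bound the $L^q$ norm of the cost by a constant times
$$n+n\sum_{i\ge1}i^7\,2^{-(1-\alpha)i}\lesssim n.\qquad\square$$

PROOF OF THEOREM 10. Use this algorithm in the attempt of Section 3.2, and let $L$ be the cost of one attempt. Take $q=\max\{1,2\alpha/(1-\alpha)\}$. By (2) and (5), for $t>0$,
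$$\min\{1,(n_{j+1}/t)^q\}\le\min\{1,r(n_{j+1})^2/r(t)^2\}\lesssim\min\{1,4^j/r(t)^2\}.$$
Lemma 12 and Markov's inequality now give
$$\mathbb P[L>t]\lesssim\sum_{j\ge0}2^{-j}\min\{1,4^j/r(t)^2\}\lesssim1/r(t).$$
Apply Lemma 6, and use (2) to replace $r(\theta t)$ by $r(t)$. □

The proof needs only that $Z_i$ grows polynomially in $i$. Composing $m$ dominated steps gives the bound $K^mV(x)/(u_1\cdots u_m)$. If $u_1\cdots u_m$ replaces $u$ in (7), and $K'$ is adjusted, then $Z_i=O(i^m)$. So the occasional use of $P^m$ in Lemma 2 requires no further coupling.

3.4. *Can one do better?* Both lower bounds use *countdown chains*. The states are pairs $(\ell,k)$ with $1\le k\le\ell$. The killed chain starts at $(\ell,\ell)$, with $\ell$ drawn from any chosen law. It reduces $k$ by one at each step and dies from $k=1$, so that $\tau=\ell$.

Put $V(\ell,k)=h(2k)$. Since $(\log r)'\le1/2$,
$$h(2k)-h(2k-2)\ge r(2k)\int_0^2e^{-u/2}\,du\ge r(2k)=\phi(h(2k)).$$
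Thus Condition KD$(\phi,M)$ holds whenever $\mathbb Eh(2\tau)\le M$. The usual drift condition holds as well, with the atom $\{k=1\}$ as its small set.

THEOREM 13. *Let $M\ge2h(2)$. For every integer $t\ge1$, there is a chain satisfying Condition* KD$(\phi,M)$ *on which every algorithm has*
$$\mathbb P[T>t]\ge\frac{h(2)}{8\,r(4t)}.$$
*This holds for calls of any kind, even if the algorithm knows the chain.*

PROOF. In a countdown chain, $\pi(\ell,k)=\mathbb P[\tau=\ell]/\mathbb E\tau$. The state $(\ell,k)$ cannot be returned in fewer than $\ell-k+1$ calls. Hence every algorithm satisfies
$$\mathbb P[T>t]\ge\mathbb E(\tau-t)^+/\mathbb E\tau. \tag{13}$$
Let $\tau=2t$ with probability $p=h(2)/h(4t)$, and $\tau=1$ otherwise. Then $\mathbb Eh(2\tau)\le2h(2)$. Convexity gives $p\le1/(2t)$, so $\mathbb E\tau\le2$. Finally, $h(4t)\le4t\,r(4t)$ gives $\mathbb E(\tau-t)^+=tp\ge h(2)/(4r(4t))$. □

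For plain calls the obstacle is different. The algorithm has to allow for rare long excursions, even on a chain that has none.

THEOREM 14. *Let $M\ge2h(2)$. Suppose that an algorithm using plain calls is correct for all chains satisfying Condition* KD$(\phi,M)$*. Then on every chain satisfying Condition* KD$(\phi,M-h(2))$,
$$\mathbb E[T\wedge t]\gtrsim H(t)\qquad\text{for all }t\ge1.$$
*In particular, $\mathbb ET=\infty$. If $\phi$ is bounded, no such algorithm exists.*

PROOF. Adjoin a disjoint copy of the countdown states to the given chain. Fix $\ell\ge2$ and put $p=h(2)/h(2\ell)\le1/\ell$. Form a second chain by replacing $\nu$ with $(1-p)\nu+p\delta_{(\ell,\ell)}$, leaving $Q$ and $V$ unchanged. It satisfies Condition KD$(\phi,M)$. Its equilibrium gives the adjoined states mass
$$\frac{p\ell}{(1-p)\mathbb E\tau+p\ell}\ge\frac{p\ell}{H(M)+1}.$$

The algorithm can output such a state only after drawing $(\ell,\ell)$. Couple its runs on the two chains so that they agree until this draw occurs. If $T$ is its run time on the original chain, the draw occurs with probability at most $\mathbb E[1-(1-p)^T]\le\mathbb E[1\wedge pT]$. Hence
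$$\mathbb E[T\wedge p^{-1}]\ge\ell/(H(M)+1).$$
For large $t$, take the largest $\ell$ with $h(2\ell)\le h(2)t$. Then $p^{-1}\le t$ and $\ell\ge\frac12H(h(2)t)-1\gtrsim H(t)$, by concavity of $H$. For bounded $t$, use $T\ge1$.

If $\phi$ is bounded, then $H(t)\gtrsim t$. Applied to the countdown chain with $\tau\equiv1$, the bound then contradicts $T<\infty$ almost surely. □

**4. Examples.** We first specialize to the polynomial drift condition studied in [6], and then consider two chains discussed there.

4.1. *Polynomial drift.* Condition PE of [6] states that
$$PV\le V-cV^\alpha+b\mathbf 1_C,$$
where $0<\alpha<1$, $C$ is small, and $V\ge1$ is bounded on $C$. Lemma 2 gives a drift rate proportional to $(1+v)^\alpha$, which has index $\alpha$. For $t\ge1$, we then have $H(t)\asymp t^{1-\alpha}$ and $r(t)\asymp t^{\alpha/(1-\alpha)}$.

COROLLARY 15. *Consider chains satisfying Condition* PE *with exponent $\alpha$.*

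(a) *Dominated calls achieve $\mathbb P[T>t]=O(t^{-\alpha/(1-\alpha)})$. There is one such chain on which every algorithm has $\mathbb ET^q=\infty$ for all $q>\alpha/(1-\alpha)$.*

(b) *With reweighted calls, a finite mean run time is achievable for all these chains if and only if $\alpha\ge1/2$.*

(c) *Plain calls achieve $\mathbb P[T>t]=O(t^{-\alpha})$. In the setting of Theorem 14, $\mathbb ET^\alpha=\infty$.*

PROOF. The upper bounds in (a) and (c) follow from Theorems 10 and 9. For the lower bound in (a), take the countdown chain with
$$\mathbb P[\tau=\ell]\propto\ell^{-1-1/(1-\alpha)}\log^{-2}(1+\ell).$$
Then $\mathbb Eh(2\tau)<\infty$, and the right side of (13) is of order $t^{-\alpha/(1-\alpha)}\log^{-2}t$. This also rules out a finite mean when $\alpha<1/2$.

If $\alpha\ge1/2$, then $W\lesssim\phi(V)$ in Condition KD. Summing that condition gives $\mu(\phi(V))\le M$, so $\pi(W)<\infty$. Theorem 7 completes (b).

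Finally, if $\mathbb ET^\alpha<\infty$, then $\mathbb E[T\wedge t]=o(t^{1-\alpha})$ by dominated convergence. This contradicts Theorem 14. □

4.2. *Random walk on a half-line.* Let $X_{n+1}=(X_n+\xi_{n+1})^+$, where the increments are i.i.d. with $\mathbb E\xi<0$ and $\mathbb E(\xi^+)^k<\infty$ for some real $k>1$. For $V(x)=(1+x)^k$, Fatou's lemma gives
$$\limsup_{x\to\infty}\frac{PV(x)-V(x)}{(1+x)^{k-1}}\le k\,\mathbb E\xi<0.$$
So Condition PE holds with $\alpha=1-1/k$. We may kill the chain at every visit to $0$, since additional killing preserves Condition KD. Taking $\xi$ to be its upper $u$-quantile gives a dominated call.

Theorem 10 therefore gives $\mathbb P[T>t]=O(t^{-(k-1)})$. This includes the range $1<k<2$, which was left open in [6]. An algorithm designed specifically for heavy-tailed random walks is given by Blanchet and Wallwater [4].

4.3. *Random walk Metropolis–Hastings.* Suppose that the proposals have bounded length, and that Condition PE holds with $V$ comparable to a power of $1+|x|$. Then $V$ grows by at most a bounded factor in one step, so plain calls are dominated calls. Theorem 10 needs only the drift and minorization constants, forward simulation, and the recognition of regenerations, for which see [18]. The mean run time is finite whenever $\alpha>1/2$. There is no conflict with Theorem 14, whose perturbed chains have arbitrarily large jumps.

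4.4. *Tame chains.* An aperiodic chain is *tame* ([6], Definition 14) if there are a function $U\ge1$, a small sublevel set $C'$ of $U$, and constants $\lambda>0$, $\delta\in[0,1)$ and $\beta$ with the following properties. First, $\log\beta<\delta^{-1}\log(1-\delta)$. Second, $PU$ is bounded on $C'$. Third,
$$\mathbb E_xU(X_n)\le\beta U(x)\qquad\text{for }x\notin C',\ n=\lceil\lambda U(x)^\delta\rceil.$$
Condition PE is known to imply tameness for $\alpha>3/4$ [6], and more generally for $\alpha>1/2$ [5]. Conjecture 23 of [6] asserts that the implication fails for some chain.

THEOREM 16. *Every aperiodic chain satisfying Condition* PE *is tame.*

PROOF. Fix $\gamma\in(1-\alpha,1)$, and put $U=V^\gamma$ and $\delta=(1-\alpha)/\gamma<1$. Let $d=\sup_CV$, and let $\tau_C$ be the hitting time of $C$. For $x\notin C$, put $n=\lceil\lambda V(x)^{1-\alpha}\rceil$.

The drift condition gives
$$\mathbb E_x[V(X_n);\tau_C>n]\le V(x),\qquad\mathbb E_x[V(X_n);\tau_C\le n]\le d+bn.$$
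It also gives $\mathbb E_x\tau_C\le V(x)^{1-\alpha}/(c(1-\alpha))$; see [13] or [6], Corollary 9. Thus $\mathbb P_x[\tau_C>n]\le1/(c(1-\alpha)\lambda)$. Hölder's inequality on each of the two events yields
$$\mathbb E_xU(X_n)\le\frac{U(x)}{(c(1-\alpha)\lambda)^{1-\gamma}}+(d+bn)^\gamma.$$

Fix any admissible $\beta>0$, and choose $\lambda$ so that the first term is at most $\beta U(x)/2$. The second term is $o(U(x))$ as $V(x)\to\infty$. The required inequality therefore holds outside a large enough sublevel set $C'$. Sublevel sets of $V$ are small [17], and $PU\le(V+b)^\gamma$ is bounded on them. □

**5. Conclusions and questions.** We have given perfect samplers for all positive recurrent chains and found their optimal cost in terms of the drift rate. These samplers also cover the wild chains mentioned at the end of [6]. Among chains with polynomial drift, tameness makes no distinction. The distinction that matters for cost is whether $\alpha\ge1/2$, and whether large jumps can be produced on demand.

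The results have two limitations. Optimality refers to the class of chains with a given drift condition, and a particular chain may allow something faster. Also, the constants depend on $M$, which contains the reciprocal of the minorization constant and can be very large in high dimension.

One gap remains between Theorems 7 and 10. A drift rate such as $v/\log v$ has no index less than one. Replacing it by smaller powers gives, for each $q$, an algorithm with dominated calls and $\mathbb ET^q<\infty$. We have obtained the optimal tail for such rates only by reweighting.

CONJECTURE 17. *For every unbounded drift rate, dominated calls achieve $\mathbb P[T>t]\lesssim1/r(\theta t)$ for some $\theta>0$.*
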